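\documentclass{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\sT}{{\mathscr{T}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\renewcommand{\d}{{\mathrm{d}}}
\newcommand{\el}{{\mathrm{ell}}}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\pair}[1]{\langle {#1} \rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bs}{\backslash}

\title{A short proof of the orthogonality relation for spherical
characters of supercuspidal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of C.~Zhang's orthogonality relation for the
spherical characters of unitary supercuspidal representations of a
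Galois pair. Two contraction arguments take the place of Galois
cohomology, the relative Cartan decomposition and the finiteness of
multiplicities.
\end{abstract}

\section{Main result}

Throughout, $E/F$ is a quadratic extension of $p$-adic fields of
characteristic zero, $p$ is odd, and $G$ is a connected reductive
$F$-group. Galois conjugation is an involution $\theta$ of $G(E)$ with
fixed group $H=G(F)$. We write $Z$ for the center of $G(E)$ and $A$ for
the maximal $F$-split central torus of $G$, and we put $\bar H=H/A(F)$.
The map $\bar H\to G(E)/Z$ is proper.

Consider an irreducible admissible unitary representation $(\pi,V_\pi)$
of $G(E)$ and a linear form $\ell\in\Hom_H(\pi,\BC)$. Their
\emph{spherical character} is the distribution
$$\Phi_{\pi,\ell}(f)=\sum_{v}\ell(\pi(f)v)\overline{\ell(v)},
\qquad f\in C_c^\infty(G(E)).$$
Here $v$ runs over an orthonormal basis of $V_\pi$, and only finitely
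many terms are nonzero. Zhang \cite{zh} proved an orthogonality relation
for these distributions when $\pi$ is supercuspidal. The purpose of this
note is to give a simpler proof.

The statement needs some notation. Put $s(g)=g^{-1}\theta(g)$, so that
$\theta(s(g))=s(g)^{-1}$. Let $G(E)_\reg$ be the set of $g$ for which
$\gamma=s(g)$ is regular semisimple. The connected centralizer of such a
$\gamma$ is a maximal $F$-torus of $G$, and $G_\gamma$ denotes its
maximal $F$-split subtorus. The condition $G_\gamma=A$ defines the open
subset $G(E)_\el$ of \emph{$\theta$-elliptic} elements. Spherical
characters can be evaluated at these points by \cite[Theorem 1]{ha}:

\begin{thm}[Hakim]\label{thm:hakim}
The distribution $\Phi_{\pi,\ell}$ is given by a locally integrable
bi-$H$-invariant function $\phi_{\pi,\ell}$ on $G(E)$, whose restriction
to $G(E)_\reg$ is locally constant.
\end{thm}

We also need the standard integration theory of the pair; see
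\cite[\S3]{rr}, and \cite[\S1]{zh} for our normalizations. Let $\phi$ be
a locally constant function on $G(E)/A(F)$ with compact support modulo
$Z$. Its orbital integral
$$O(g,\phi)=\int_{G_{s(g)}(F)\bs H}\int_{\bar H}\phi(h_1gh_2)\
\d h_1\,\d h_2,\qquad g\in G(E)_\reg,$$
converges absolutely and is locally constant on $G(E)_\el$, where both
integrations are over $\bar H$. Let $\sT$ represent the equivalence
classes of Cartan subsets of $G(E)$ relative to $\theta$. The Weyl
integration formula is
\begin{equation}\label{eq:weyl}
\int_{G(E)/A(F)}\phi(g)\ \d g=\sum_{T\in\sT}\frac1{w_T}\int_T
\abs{D_{G(E)}(s(t))}_E\,O(t,\phi)\ \d t,
\end{equation}
where $D_{G(E)}$ is the Weyl discriminant and the $w_T$ are positive
constants. It is an identity of measures, so it holds for all integrable
$\phi$. The torus $G_{s(t)}$ is constant on $T\cap G(E)_\reg$, and we
write $T\in\sT_\el$ when it equals $A$. For bi-$H$-invariant functions
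$\varphi$ and $\varphi'$, put
$$\pair{\varphi,\varphi'}_\el=\sum_{T\in\sT_\el}\frac1{w_T}\int_T
\abs{D_{G(E)}(s(t))}_E\,\varphi(t)\overline{\varphi'(t)}\ \d t.$$

\begin{thm}[Zhang]\label{thm:main}
Let $\pi$ and $\pi'$ be irreducible unitary supercuspidal
representations of $G(E)$, and let $\ell\in\Hom_H(\pi,\BC)$ and
$\ell'\in\Hom_H(\pi',\BC)$.
\begin{enumerate}
\item If $\ell\neq0$, then
$\pair{\phi_{\pi,\ell},\phi_{\pi,\ell}}_\el\neq0$.
\item If $\pi\ncong\pi'$, then
$\pair{\phi_{\pi,\ell},\phi_{\pi',\ell'}}_\el=0$.
\end{enumerate}
\end{thm}

\begin{cor}
If $\pi$ is unitary supercuspidal and $\ell\neq0$, then
$\phi_{\pi,\ell}$ is nonzero at some $\theta$-elliptic element.
\end{cor}

In \cite{zh}, matrix coefficients are taken to be compactly supported
modulo $A(F)$, which amounts to assuming that $Z/A(F)$ is compact. In
that case we show that both pairings converge absolutely. Otherwise they
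can diverge, as they do for $G=\mathrm U(1)$. One must then allow the
value $+\infty$ in (1), and read (2) as applying whenever the integrals
converge absolutely. We cover this case too, and obtain for it a
convergent version of the theorem modulo the center.

Our last step, which plays the Weyl formula against Schur's relations,
is that of \cite{zh} and goes back to Harish-Chandra \cite{hc}. The
simplification lies in the two facts on which this step rests.

The first fact is that non-elliptic orbital integrals of matrix
coefficients vanish. In \cite[Lemmas 2.1 and 2.2]{zh}, an injectivity
theorem in Galois cohomology moves $g$ into a Levi subgroup. A product
map into a unipotent radical is then handled by a lemma of
Harish-Chandra, a dimension count, the closedness of unipotent orbits
and a Jacobian. We keep the product map and the dimension count. By
using two parabolic subgroups we avoid moving $g$, and a contraction
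gives bijectivity at once (Lemma \ref{lem:selberg}).

The second fact is that $\phi_{\pi,\ell}$ is, on $G(E)_\el$, the orbital
integral of a matrix coefficient. In \cite{zh} this is deduced from
\cite[Theorem 1.5 and Corollary 1.11]{zh2}. Those results depend on
Delorme's theorem that $\dim\Hom_H(\pi,\BC)<\infty$ \cite{de}. They also
depend on a support theorem of Kato and Takano
\cite[Proposition 8.1]{kt}, and through it on the relative Cartan
decomposition \cite{bo}. The later formula of Delorme and Harinck
\cite{dh} uses \cite{zh2} as well, together with a local trace formula.
We prove the support theorem directly, from the ordinary Cartan
decomposition and a commutator identity (Lemma \ref{lem:support}). As in
\cite{kt}, the aim is to absorb a large compact unipotent group into
$H$. The square root taken there is a familiar device for odd $p$; see
for instance \cite{hm}. Unfolding Schur's formula, much as in \cite{zh2}
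(see also \cite[\S3]{bp}), then gives the matrix coefficient explicitly
(Lemma \ref{lem:character}).

Beyond the results recalled above in order to state the theorem, we use
only textbook facts on reductive $p$-adic groups and their supercuspidal
representations.

\section{Proof of Theorem \ref{thm:main}}

We may assume that $\ell$ and $\ell'$ are nonzero, so that $\pi$ and
$\pi'$ are trivial on $A(F)$. For $v\in V_\pi$ put
$\phi_v(g)=\pair{\pi(g)v,v}$, and likewise for $v\in V_{\pi'}$. These
functions have compact support modulo $Z$. If $U$ is the unipotent
radical of a proper parabolic subgroup of $G(E)$, supercuspidality gives
$\int_{U_0}\pi(n)v\ \d n=0$ for every sufficiently large compact open
subgroup $U_0$ of $U$. In particular $\int_U\phi_v(xny)\ \d n=0$ for all
$x,y\in G(E)$.

\begin{lem}\label{lem:selberg}
If $g\in G(E)_\reg$ is not $\theta$-elliptic, then $O(g,\phi_v)=0$ for
all $v$.
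\end{lem}

\begin{proof}
Put $\gamma=s(g)$, so that $\theta(g)=g\gamma$. Let $X$ be an
$F$-rational cocharacter or Lie algebra element of $G$. Then $gXg^{-1}$
is $F$-rational if and only if $X$ commutes with $\gamma$.

Choose a cocharacter $\lambda$ of $G_\gamma$ that is not central in $G$.
Both $\lambda$ and $g\lambda g^{-1}$ are $F$-rational. They define
proper parabolic $F$-subgroups $P=MN$ and $P'=M'N'$ of $G$, with
$G_\gamma\subset M$ and $N'(E)=gN(E)g^{-1}$. Consider the map
$$\eta:N'(F)\times N(F)\longrightarrow N(E),\qquad
(n',n)\mapsto g^{-1}n'gn,$$
between $F$-analytic manifolds of equal dimension. If its differential
at the identity kills $(X',X)$, then $gXg^{-1}=-X'$ is $F$-rational. So
the nilpotent element $X$ commutes with the regular semisimple element
$\gamma$, and $X=X'=0$. Thus $\eta$ restricts to a homeomorphism between
neighborhoods of the identity.

Let $a=\lambda(p)$. The map $\eta$ intertwines conjugation by
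$(gag^{-1},a)$ with conjugation by $a$, and the iterates of these
automorphisms contract every compact set to the identity. Hence $\eta$
is a homeomorphism. The Haar measure of $N(E)$ pulls back to a measure
that is left $N'(F)$-invariant and right $N(F)$-invariant, that is, to a
product of Haar measures. So for $x,y\in H$,
$$I(x,y):=\int_{N'(F)\times N(F)}\phi_v(xn'gny)\ \d n'\,\d n
=\int_{N(E)}\phi_v(xgny)\ \d n=0.$$
An Iwasawa decomposition $H=P(F)K_H$ now gives
\[O(g,\phi_v)=\int_{K_H}\int_{G_\gamma(F)\bs M(F)}\delta_P(m)^{-1}
\int_{\bar H/N'(F)}I(x,mk)\ \d x\,\d m\,\d k=0.\qedhere\]
\end{proof}

\begin{lem}\label{lem:support}
Let $v_0\in V_\pi$ be fixed by an open pro-$p$ subgroup $K$ of $G(E)$.
Then $\psi(g)=\ell(\pi(g)v_0)$ vanishes outside finitely many double
cosets $ZHgK$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:root}
s(y)\in Ks(x)\quad\Longrightarrow\quad y\in HxK.
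\end{equation}
The element $c=s(yx^{-1})=x\,s(y)s(x)^{-1}x^{-1}$ lies in the pro-$p$
group $xKx^{-1}$ and is inverted by $\theta$. Since $\frac12\in\BZ_p$,
the power $c^{1/2}$ is defined and has the same two properties. Hence
$\theta(yx^{-1}c^{1/2})=yx^{-1}c\cdot c^{-1/2}=yx^{-1}c^{1/2}$. So
$y\in Hc^{-1/2}x\subset HxK$.

Suppose that $\psi(g_i)\neq0$ for an infinite sequence of elements $g_i$
in distinct double cosets. Then $\gamma_i=s(g_i)$ is unbounded modulo
$Z$. Otherwise, as squares have finite index in $Z$, we could write
$\gamma_i=b_iz_i^2$ with $b_i$ bounded and $z_i\in Z$. The relation
$\gamma_i\theta(\gamma_i)=1$ would bound $z_i\theta(z_i)$, and hence
$s(z_ig_i)=b_iz_i\theta(z_i)$. But the cosets $Ks(z_ig_i)$ are distinct
by \eqref{eq:root}.

By the Cartan decomposition of $G(E)$, write $\gamma_i=c_ia_ic_i'$,
where $c_i,c_i'$ are bounded and the $a_i$ lie in the positive chamber
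of a maximal $E$-split torus. After passing to a subsequence, the vector
$\pi(c_i^{-1})v_0$ is independent of $i$, and
$\abs{\alpha(a_i)}\to\infty$ for some simple root $\alpha$. Let $U$ be
the unipotent radical of the maximal parabolic subgroup attached to
$\alpha$. Choose a compact open subgroup $U_0\subset U$ over which
$\pi(c_i^{-1})v_0$ has average zero, and put $U_i=c_iU_0c_i^{-1}$. Then
$v_0$ has average zero over $U_i$, the $U_i$ lie in a fixed compact set,
and the groups $\gamma_i^{-1}U_i\gamma_i$ shrink to the identity.

So we can fix $i$ such that, for all $n\in U_i$, both
$$\epsilon=\theta(\gamma_i^{-1}n\gamma_i)=\gamma_i\theta(n)\gamma_i^{-1}$$
and $n^{-1}\epsilon n$ belong to $K$. Then
$$s(g_in\epsilon)=\epsilon^{-1}n^{-1}\gamma_i\,\theta(n)\,\theta(\epsilon)
=\epsilon^{-1}n^{-1}\epsilon n\,\gamma_i\in K\gamma_i.$$
By \eqref{eq:root}, $g_in\in Hg_iK$. Thus
$\psi(g_i)=\ell(\pi(g_i)\pi(n)v_0)$ for all $n\in U_i$. Averaging over
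$U_i$ gives $\psi(g_i)=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:character}
There is $u\in V_\pi$ such that $\phi_{\pi,\ell}=O(\cdot,\phi_u)$ on
$G(E)_\el$.
\end{lem}

\begin{proof}
Take $v_0\neq0$ in Lemma \ref{lem:support}, and let the $g_j$ represent
the finitely many double cosets found there. For a suitable Haar
measure, Schur's relations give
$$v=\int_{G(E)/Z}\pair{v,\pi(g)v_0}\,\pi(g)v_0\ \d g,\qquad v\in V_\pi.$$
This integral is a finite sum, so we may apply $\ell$ under it. The
integral of a right $K$-invariant function over $ZHg_jK/Z$ is $m_j$
times the integral over $\bar H$ of its values at $hg_j$, where $m_j>0$
depends only on $j$. Hence, with
$u=\sum_jm_j\overline{\psi(g_j)}\,\pi(g_j)v_0$,
$$\ell(v)=\int_{\bar H}\pair{v,\pi(h)u}\ \d h
=\int_{\bar H}\pair{\pi(h)v,u}\ \d h.$$
Insert this into the definition of $\Phi_{\pi,\ell}$, first for
$\overline{\ell(v)}$ and then for the remaining $\ell$. For
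$f\in C_c^\infty(G(E)_\el)$ we get
\begin{align*}
\Phi_{\pi,\ell}(f)&=\int_{\bar H}\ell(\pi(f)\pi(h_2)u)\ \d h_2\\
&=\int_{\bar H}\int_{G(E)}f(g)\int_{\bar H}\phi_u(h_1gh_2)\
\d h_1\,\d g\,\d h_2=\int_{G(E)}f(g)\,O(g,\phi_u)\ \d g.
\end{align*}
Fubini's theorem applies because $O(\cdot,\abs{\phi_u})$ is bounded on
the support of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $Z/A(F)$ is compact. Given $v\in V_{\pi'}$, choose
$f\in C_c^\infty(G(E))$ with
$\int_{A(F)}f(ag)\ \d a=\overline{\phi_v(g)}$. Theorem \ref{thm:hakim},
formula \eqref{eq:weyl} and Lemma \ref{lem:selberg} give
\begin{equation}\label{eq:geometric}
\Phi_{\pi,\ell}(f)=\int_{G(E)/A(F)}\phi_{\pi,\ell}(g)\overline{\phi_v(g)}
\ \d g=\pair{\phi_{\pi,\ell},O(\cdot,\phi_v)}_\el,
\end{equation}
with absolute convergence. By Schur's relations, $\pi(f)=0$ if
$\pi\ncong\pi'$. If $\pi=\pi'$, then $\pi(f)$ is the operator
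$x\mapsto d(\pi)^{-1}\pair{x,v}v$, where $d(\pi)$ is the formal degree.
Therefore
\begin{equation}\label{eq:spectral}
\pair{\phi_{\pi,\ell},O(\cdot,\phi_v)}_\el=
\begin{cases}
d(\pi)^{-1}\abs{\ell(v)}^2&\text{if }\pi=\pi',\\
0&\text{if }\pi\ncong\pi'.
\end{cases}
\end{equation}
Taking $\pi'=\pi$ and $\ell(v)\neq0$ shows that $\phi_{\pi,\ell}$ is not
almost everywhere zero on the elliptic Cartan subsets, which is (1).
Taking for $v$ the vector that Lemma \ref{lem:character} attaches to
$(\pi',\ell')$ gives (2), and also the absolute convergence of both
pairings.

It remains to treat the case where $Z/A(F)$ is not compact. The lemmas
made no assumption on $Z$, so we only need a cutoff. Let $(\chi_j)$ be a
basis of the $E$-rational characters of $G$, and put
$\nu(g)=(\mathrm{val}_E\,\chi_j(s(g)))_j$. This is a homomorphism from
$G(E)$ to a lattice, trivial on $H$. The group $\nu(G(E))/\nu(Z)$ is
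finite, and $(Z\cap\ker\nu)/A(F)$ is compact. Let $\Omega\subset G(E)$
be the preimage of a set of representatives for $\nu(G(E))/\nu(Z)$. It
is open, closed and bi-$H$-invariant. The map $\Omega/A(F)\to G(E)/Z$ is
proper and carries $\d g$ to a Haar measure.

Now \eqref{eq:geometric} holds with $\mathbf 1_\Omega\phi_v$ in place of
$\phi_v$, and
$O(\cdot,\mathbf 1_\Omega\phi_v)=\mathbf 1_\Omega\,O(\cdot,\phi_v)$. If
$\pi$ and $\pi'$ have the same central character, Schur's relations on
$G(E)/Z$ give \eqref{eq:spectral} with the same replacement. For such
$\pi$ and $\pi'$, both assertions therefore hold, with absolute
convergence, once each $T$ is replaced by $T\cap\Omega$. This is the
version modulo the center, and it implies (1).

For (2), with arbitrary central characters, let $v$ again be attached to
$(\pi',\ell')$ by Lemma \ref{lem:character}. The group $G(E)$ is a
disjoint union of infinitely many translates $z\Omega$ with $z\in Z$. As
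in \eqref{eq:geometric}, the contribution of $z\Omega$ to
$\pair{\phi_{\pi,\ell},\phi_{\pi',\ell'}}_\el$ is
$\int_{z\Omega/A(F)}\phi_{\pi,\ell}\overline{\phi_v}\ \d g$. Its
absolute value does not depend on $z$, because the integrand transforms
under $Z$ by a unitary character. If the pairing converges absolutely,
every contribution must therefore be zero.
\end{proof}

\end{document}
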